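\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\Eo}{E_{\rm opt}}
\newcommand{\Ec}{E_{\rm cc}}
\newcommand{\Es}{E_{\rm sp}}
\newcommand{\To}{T_{\rm opt}}
\newcommand{\Tc}{T_{\rm cc}}
\newcommand{\lexe}{\stackrel{\cdot}{\le}}
\newcommand{\gexe}{\stackrel{\cdot}{\ge}}

\begin{document}
\title{Error Exponents of Erasure Decoding Beyond the\\ Single--Letter Random Coding Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
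\maketitle

\begin{abstract}
The random coding exponents of erasure decoding are known exactly, both for i.i.d.\ and for constant composition ensembles. We compare them with the exponents of the best code, for discrete memoryless channels with positive transition probabilities. We show that: (i) for almost every channel with at least three outputs, and almost every rate and threshold at which the best constant composition exponent is positive, that exponent can be strictly improved, unless the optimum composition uses only two letters; (ii) near capacity, the improvement extends to all such thresholds and to the decision feedback exponent; (iii) the optimum decision feedback exponent is nevertheless $C-R+O((C-R)^2)$, so Forney's slope at capacity cannot be improved by any code; and (iv) for sufficiently noisy binary symmetric channels, Forney's exponents are exactly optimal in an open set of rates and thresholds.

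\vspace{0.25cm}
\noindent
{\bf Index Terms:} erasure, error exponent, decision feedback, random coding, converse.
\end{abstract}

\section{Introduction}

Forney \cite{Forney} studied decoders that may refuse to make a decision. Two events are of interest for such a decoder: the event $\calE_1$ that it erases or errs, and the event $\calE_2$ that it errs. For a discrete memoryless channel (DMC) $W$, a rate $R$, a threshold $T$ and an i.i.d.\ random coding distribution $P$, he showed that their probabilities decay with exponents at least $E_1(R,T)$ and $E_1(R,T)+T$, where
\begin{equation}
\label{forney}
E_1(R,T)=\max_{0\le s\le\rho\le1}\Big\{-\ln\sum_y\Big[\sum_xP(x)W^{1-s}(y|x)\Big]\Big[\sum_{x'}P(x')W^{s/\rho}(y|x')\Big]^\rho-\rho R-sT\Big\}.
\end{equation}

Under a symmetry condition, Merhav \cite{Merhav} derived an exponent $E_1^*(R,T)\ge E_1(R,T)$ and asked whether the inequality can be strict. Somekh--Baruch and Merhav \cite{SBM} then found exact ensemble exponents, and Tridenski and Zamir \cite{TZ} proved that (\ref{forney}) is exact for the i.i.d.\ ensemble. Hence $E_1^*=E_1$. Constant composition codes do better on some channels \cite{TG}, and their exact exponent, denoted here by $\Ec(R,T)$, is also known \cite{SBM,WM}. To our knowledge, it is the best general exponent available, except at low rates, where expurgation helps.

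These tightness results, like those of Hayashi and Tan \cite{HT} near capacity, concern ensemble averages. For ordinary decoding above the critical rate, the sphere--packing bound shows that no code beats the ensemble. For $T>0$, the converses that we know of \cite{Burnashev,NZ} also cover full feedback, and they leave a wide gap. For example, when the erasure probability is only required to vanish, Forney's undetected error exponent (the {\it decision feedback exponent}) is about $C-R$ near the capacity $C$. Burnashev's upper bound is $(C_1/C)(C-R)$, where $C_1>C$ is the largest divergence between two rows of $W$.

In this paper, we study the exponent $\Eo(R,T)$ of the best code. Our main finding is that the picture familiar from ordinary decoding fails: typically $\Eo>\Ec$, even arbitrarily close to capacity and for arbitrarily small $T>0$. The reason is that the threshold gives different roles to the transmitted codeword and its competitor, so that their dominant joint type need not be symmetric. A suitable tensor power of a non--symmetric matrix has a negative direction, and moving the random coding distribution along it raises the exponent. We also prove two converses for all codes. One determines the tradeoff to leading order near capacity. The other is exact for the binary symmetric channel (BSC) in a region of low rates.

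We do not determine $\Eo$ in general, and the gain that we guarantee is numerically small. In particular, it remains open whether Forney's exponent is exactly optimal for the BSC near capacity.

Several ingredients have predecessors. Random coding on blocks of letters is known to help, in particular examples, for the zero--undetected--error capacity \cite{ACZ,BLS} and for mismatched decoding \cite{CN}. Our first converse samples a competitor from the posterior given a degraded output. Posterior sampling underlies the Elias bound as presented in \cite{AG}, and auxiliary outputs appear in the mismatch converses of \cite{AKG,SB}. Our second converse follows the plan used for $T=0$ in \cite{Litsyn,BM}, which is to bound the distance distribution from below and then control the overlaps of the error events.

Section 2 sets up the problem, and Section 3 states and discusses the results. Section 4 contains the proofs, except for the two ``almost every'' statements, which are proved in the Appendix.

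\section{Notation and Preliminaries}

Random variables are written in capital letters and vectors in bold face. A channel or a distribution evaluated at vectors means its memoryless extension. We use the notation $I(P,W)$ and $D(A\|W|P)$ and the method of types as in \cite{CK}, and we write $PW$ for the output distribution. The binary entropy is $h(\cdot)$. The symbols $\doteq$, $\lexe$ and $\gexe$ ignore factors $e^{o(n)}$.

The alphabets $\calX$ and $\calY$ are finite. Throughout, we assume that $w=\min_{x,y}W(y|x)>0$, $0<R<C$ and $T>0$. A code consists of $M=\lceil e^{nR}\rceil$ equiprobable words $\bx_1,\ldots,\bx_M\in\calX^n$. Let
\[
L_m(\by)=\sum_{m'\ne m}\frac{W(\by|\bx_{m'})}{W(\by|\bx_m)},\qquad
\Gamma_m=\sum_{\by}W(\by|\bx_m)\min\{1,e^{nT}L_m(\by)\},\qquad
\Gamma=\frac1M\sum_m\Gamma_m.
\]
In the sum $\Pr\{\calE_1\}+e^{nT}\Pr\{\calE_2\}$, the term $W(\by|\bx_m)/M$ has the coefficient $e^{nT}L_m(\by)$ if $\by$ is decoded as $m$, and $1$ otherwise. Every decoder therefore satisfies
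\begin{equation}
\label{np}
\Pr\{\calE_1\}+e^{nT}\Pr\{\calE_2\}\ge\Gamma,
\end{equation}
with equality for Forney's decoder, which outputs $m$ when $e^{nT}L_m(\by)\le1$. Thus
\[
\Eo(R,T)=\liminf_{n\to\infty}-\frac1n\ln\min_{\rm codes}\Gamma
\]
is the largest $E$ for which the pair of exponents $(E,E+T)$ is achievable. Our upper bounds hold for the limit superior as well.

For distributions $P,\beta$ on $\calX$ and $\rho,t\in[0,1]$, put
\[
g(y)=\sum_x\beta(x)W^t(y|x),\qquad N(x)=\sum_yW^{1-\rho t}(y|x)g^\rho(y),
\]
\begin{equation}
\label{G}
G(P,\beta,\rho,t)=\sum_xP(x)\Big[\ln\frac{\beta(x)}{P(x)}-\frac1\rho\ln N(x)\Big],
\end{equation}
where the value at $\rho=0$ is the limit. Rescaling $\beta$ does not change $G$. Define
\[
\Ec(R,T,P)=\sup_{\beta,\rho,t}\rho\,[G(P,\beta,\rho,t)-R-tT],\qquad \Ec(R,T)=\sup_P\Ec(R,T,P).
\]
We check in Subsection 4.1 that this is the exact constant composition exponent. Taking $\beta=P$ and $s=\rho t$, Jensen's inequality gives $\Ec(R,T,P)\ge E_1(R,T)$. With each quadruple $(P,\beta,\rho,t)$ we associate a Markov chain $X-Y-X'$, whose law is
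\begin{equation}
\label{Q}
Q(x,y,x')=P(x)\cdot\frac{W^{1-\rho t}(y|x)g^\rho(y)}{N(x)}\cdot\frac{\beta(x')W^t(y|x')}{g(y)}.
\end{equation}

The decision feedback exponents $\To(R)$ and $\Tc(R)$ are the suprema of those $T$ for which $\Eo(R,T)>0$ and $\Ec(R,T)>0$, respectively. Finally, the sphere--packing exponent is
\[
\Es(R)=\max_P\min_{A:\,I(P,A)\le R}D(A\|W|P).
\]

\section{Main Results}

The first result is the improved exponent.

\begin{theorem}
Let $(\beta,\rho,t)$ attain $\Ec(R,T,P)>0$, and let $Q$ be given by (\ref{Q}). For $\phi:\calX\to\mathbb{C}$ with $|\phi|\le1$ and $\bE_P\,\phi(X)=0$, let $\lambda(\phi)=\bE_Q\{\phi(X)\overline{\phi(X')}\}$. Then
\begin{equation}
\label{main}
\Eo(R,T)\ge\Ec(R,T,P)+\rho\,\delta(Q),\qquad
\delta(Q)=\sup_{\phi}\ \sup_{k=2,3,\ldots}\frac{-{\rm Re}\,[\lambda(\phi)^k]}{2k}.
\end{equation}
The added term is strictly positive whenever the matrix $Q_{XX'}$ is not symmetric.
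\end{theorem}

For an example that satisfies the symmetry condition of \cite{Merhav}, let $W(y|x)=\nu_{y-x}$ on $\mathbb{Z}_3$, with $\nu_0,\nu_1,\nu_2$ distinct, and let $P$ be uniform. The uniform $\beta$ is optimal, because $G$ is concave in $\ln\beta$ and invariant under cyclic shifts. With $u=1-\rho t$, the difference $Q_{XX'}(0,1)-Q_{XX'}(1,0)$ is a positive multiple of
\[
\sum_z(\nu_z^u\nu_{z-1}^t-\nu_{z-1}^u\nu_z^t).
\]
This is twice the signed area of the triangle with vertices $(\nu_z^t,\nu_z^u)$. Lemma 1 below gives $0<t<u$, so the vertices lie on a strictly convex curve and the area is not zero. Hence $\Eo(R,T)>E_1^*(R,T)$ for {\it all} $R,T>0$ with $E_1^*(R,T)>0$.

The second result shows that asymmetry is typical, even after $P$ is optimized. Let $q$ be the capacity--achieving output distribution, and define
\begin{equation}
\label{psi}
\psi(x,x')=\frac{\sum_y\frac{W(y|x)W(y|x')}{q(y)}\ln\frac{W(y|x)}{W(y|x')}}{\sum_y\frac{W(y|x)W(y|x')}{q(y)}}.
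\end{equation}
The {\it circulation} of three letters $x_0,x_1,x_2$ is $\psi(x_0,x_1)+\psi(x_1,x_2)+\psi(x_2,x_0)$.

\begin{theorem}
(a) Let $|\calY|\ge3$. For Lebesgue--almost every $(W,R,T)$ with $\Ec(R,T)>0$, either $\Eo(R,T)>\Ec(R,T)$, or every $P$ attaining $\Ec(R,T)$ is supported on two letters.

(b) Suppose that the support of every capacity--achieving input distribution contains three letters with non--zero circulation. Then, for all $R$ sufficiently close to $C$,
\[
\Eo(R,T)>\Ec(R,T)\quad\mbox{for every }0<T\le\Tc(R),\qquad\mbox{and}\qquad\To(R)>\Tc(R).
\]

(c) The hypothesis of (b) holds for almost every channel whose capacity cannot be achieved with two input letters.
\end{theorem}

The remaining two results limit what any code can gain.

\begin{theorem}
There is a constant $c=c(W)>0$ such that, for $C-1/c<R<C$ and all $T>0$,
\begin{equation}
\label{sandwich}
\Es(R+T)\le\Eo(R,T)\le\Es\big(R+T-cT(C-R)\big).
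\end{equation}
In particular,
\begin{equation}
\label{slope}
C-R\le\To(R)\le\frac{C-R}{1-c(C-R)}.
\end{equation}
The right side of (\ref{slope}) bounds the exponent of $\Pr\{\calE_2\}$ for every sequence of codes and decoders in which $\Pr\{\calE_1\}$ is bounded away from $1$.
\end{theorem}

\begin{theorem}
For the BSC with crossover probability $p<1/2$, let $z=2\sqrt{p(1-p)}$, $\sigma=(1-z)/(1+z)$, $R_0=\ln[2/(1+z)]$, and
\[
R_1=\frac\sigma2\ln\frac1z\ln\frac1\sigma+\ln2-h\Big(\frac z{1+z}\Big),\qquad R_2=\frac{R_0^2}{2\ln(1/z)}.
\]
If $R_1<R<R_2$, then $\Eo(R,T)=E_1(R,T)$, with $P$ uniform, for all sufficiently small $T>0$, locally uniformly in $R$.
\end{theorem}

We add a few comments on the hypotheses. The first is that Theorem 3 needs some restriction on zero transition probabilities, since the binary erasure channel allows $\Pr\{\calE_2\}=0$ at all rates below capacity.

The second concerns Theorem 4, which shows that a strict improvement for every channel, rate and threshold is impossible. For $p=0.3$, its interval of rates is about $(0.0069,0.0104)$ nats. As $p\to1/2$, we have $R_1/C\to0$ and $R_2/C\to1/8$.

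The last is that we make no comparison with expurgated exponents at low rates. Those exponents vanish near capacity, so they do not affect Theorem 2(b).

\section{Derivation of the New Bounds}

\subsection{Background}

We first recall the random coding argument. Since $\min\{1,a\}\le a^{\rho t}$ and $(\sum a_i)^t\le\sum a_i^t$,
\[
\Gamma_m\le e^{n\rho tT}\sum_{\by}W^{1-\rho t}(\by|\bx_m)\Big[\sum_{m'\ne m}W^t(\by|\bx_{m'})\Big]^\rho.
\]
Draw the codewords independently and uniformly from the class of a type $P_n\to P$, supported within the support of $P$. Each word $\bx$ has probability at most $(n+1)^{|\calX|}e^{nD(P_n\|\beta)}\beta(\bx)$. By Jensen's inequality, the average of $\Gamma_m$ is at most
\[
e^{n\rho tT}\big[M(n+1)^{|\calX|}e^{nD(P_n\|\beta)}\big]^\rho\prod_xN(x)^{nP_n(x)}.
\]
Therefore
\begin{equation}
\label{rc}
\Eo(R,T)\ge\rho\,[G(P,\beta,\rho,t)-R-tT].
\end{equation}

The function $G$ is upper semicontinuous on a compact domain, non--increasing in $\rho$, and at most $t\ln(1/w)$. Positive values of $\Ec(R,T,P)$ and $\Ec(R,T)$ are thus attained. Moreover, $\Ec(R,T)>0$ exactly when $\max_{P,\beta,t}[G(P,\beta,0,t)-tT]>R$. This maximum is continuous and non--increasing in $T$, is at least $C-T$, and is non--positive for large $T$. It therefore equals $R$ at $T=\Tc(R)$.

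For $T<\Tc(R)$, a {\it maximizer} will mean a quadruple attaining $\Ec(R,T)$. For $T=\Tc(R)$, it will mean a quadruple with $\rho=0$ attaining the above maximum.

\begin{lemma}
Let $(P,\beta,\rho,t)$ be a maximizer, or let $(\beta,\rho,t)$ attain $\Ec(R,T,P)>0$. Then $\beta$ and $P$ have the same support, and
\[
Q_{X'}=P,\qquad\bE_Q\ln\frac{W(Y|X)}{W(Y|X')}=T,\qquad0<t<1-\rho t.
\]
If $\rho>0$, then $I_Q(X';Y)\ge R$, with equality when $\rho<1$.
\end{lemma}

\noindent{\it Proof.}
We have $G\ge R>0$, so $t>0$ and $\beta$ is positive on the support of $P$. Deleting any mass of $\beta$ outside that support would increase $G$. Differentiating (\ref{G}), we get
\[
\frac{\partial G}{\partial\ln\beta(x)}=P(x)-Q_{X'}(x),\qquad
\frac{\partial G}{\partial t}=\tau,\quad\mbox{where }\tau=\bE_Q\ln\frac{W(Y|X)}{W(Y|X')}.
\]
Hence $Q_{X'}=P$ and $\tau\ge T>0$. In particular, $Q_{XY}\ne Q_{X'Y}$. These two distributions have the same marginals, and the logarithm of their ratio is $(1-\rho t-t)\ln W(y|x)$ plus a function of $x$ plus a function of $y$. Thus
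\[
0<D(Q_{XY}\|Q_{X'Y})+D(Q_{X'Y}\|Q_{XY})=(1-\rho t-t)\tau.
\]
So $t<1-\rho t$. Then $t$ is an interior point, and $\tau=T$. Finally, the derivative of $\rho[G-R-tT]$ in $\rho$ is $I_Q(X';Y)+t\tau-R-tT=I_Q(X';Y)-R$. \hfill$\Box$

\medskip
The exact exponent of the constant composition ensemble is at most
\[
D(Q_{Y|X}\|W|P)+I_Q(X';Y)-R
\]
for any $Q$ with $Q_X=Q_{X'}=P$, $I_Q(X';Y)\ge R$ and $\tau\le T$; see \cite{SBM} and \cite[Sec.~II-B]{WM}. For the $Q$ of Lemma 1, substitution gives $D(Q_{Y|X}\|W|P)+\rho I_Q(X';Y)=\rho(G-tT)$, so this upper bound equals $\Ec(R,T,P)$. Hence no sharper analysis of that ensemble can yield the gain in Theorem 1.

\subsection{The improved exponent}

We prove Theorem 1 by applying (\ref{rc}) to blocks of $k\ge2$ letters. In this subsection, vectors have length $k$, and $(\bX,\bY,\bX')$ consists of $k$ independent copies of $Q$. Let $\Phi_1(\bx)$ and $\Phi_2(\bx)$ be the real and imaginary parts of $\prod_{i=1}^k\phi(x_i)$. Then
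\[
\bE\{\Phi_1(\bX)\Phi_1(\bX')\}+\bE\{\Phi_2(\bX)\Phi_2(\bX')\}={\rm Re}\,[\lambda(\phi)^k].
\]
Let $\Phi$ be the one of the two functions with the smaller contribution, and set
\[
P_k(\bx)=P(\bx)[1+\Phi(\bx)],\qquad\beta_k(\bx)=\beta(\bx)[1+\Phi(\bx)].
\]
Since $|\Phi|\le1$, $\phi$ has mean zero and $k\ge2$, $P_k$ is a distribution whose single--letter marginals all equal $P$.

Let $g_k$, $N_k$ and $G_k$ be the quantities in (\ref{G}) for the $k$--letter channel and the quadruple $(P_k,\beta_k,\rho,t)$. By (\ref{Q}),
\[
g_k(\by)=[1+v(\by)]\prod_ig(y_i),\qquad v(\by)=\bE\{\Phi(\bX')|\bY=\by\}.
\]
Jensen's inequality and the Markov property then give
\[
\frac1\rho\ln\frac{N_k(\bx)}{\prod_iN(x_i)}=\frac1\rho\ln\bE\{[1+v(\bY)]^\rho|\bx\}
\le\ln[1+\bE\{\Phi(\bX')|\bx\}]\le\bE\{\Phi(\bX')|\bx\}.
\]
Average this under $P_k$. The ratio $\beta_k/P_k$ equals $\prod_i\beta(x_i)/P(x_i)$, and $\bE\,\Phi(\bX')=0$ because $Q_{X'}=P$. Hence
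\begin{equation}
\label{gain}
G_k\ge kG-\bE\{[1+\Phi(\bX)]\Phi(\bX')\}\ge kG-\tfrac12{\rm Re}\,[\lambda(\phi)^k].
\end{equation}
The same computation applies at $\rho=0$. Now use (\ref{rc}) for the $k$--letter channel, with rate $kR$ and threshold $kT$, and divide by $k$. Block lengths not divisible by $k$ are handled by appending fixed symbols. This proves (\ref{main}).

Suppose that $Q_{XX'}(a,b)\ne Q_{XX'}(b,a)$. Take
\[
\phi(x)=\tfrac12[1\{x=a\}-P(a)]+\tfrac i2[1\{x=b\}-P(b)].
\]
Then ${\rm Im}\,\lambda(\phi)=[Q_{XX'}(b,a)-Q_{XX'}(a,b)]/4\ne0$. The arguments of the successive powers of $\lambda(\phi)$ move around the circle in equal non--zero steps shorter than $\pi$. Some power with $k\ge2$ therefore lies in the open left half--plane, and $\delta(Q)>0$. Also $\rho>0$, since $\Ec(R,T,P)>0$. This completes the proof of Theorem 1.

\subsection{Asymmetry near capacity}

For Theorem 2(b), it is enough to show that when $R$ is close to $C$, no maximizer has a symmetric $Q_{XX'}$. Indeed, Theorem 1 then covers $T<\Tc(R)$. At $T=\Tc(R)$, (\ref{gain}) gives $G_k/k>R+tT$ at $\rho=0$. This strict inequality persists for a small $\rho>0$ and a slightly larger $T$, and (\ref{rc}) gives the remaining claims.

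Suppose, to the contrary, that there are maximizers with symmetric $Q_{XX'}$ at rates tending to $C$. Pass to a subsequence that converges to a quadruple $(P,\beta,\rho,t)$. By upper semicontinuity,
\[
C\le G(P,\beta,\rho,t)\le G(P,\beta,0,t)=\sum_{x,y}P(x)W(y|x)\ln\frac{\beta(x)W^t(y|x)}{P(x)g(y)}\le I(P,W)\le C.
\]
All these are equalities. So $P$ achieves capacity, and $\beta(x)W^t(y|x)/g(y)$ is the true posterior $P(x)W(y|x)/q(y)$. If $t<1$, this makes the rows of $W$ on the support of $P$ proportional, hence equal, which contradicts $C>0$. Thus $t=1$, $\beta=P$ and $g=q$. If $\rho>0$, equality in the second step, which is Jensen's inequality, makes $q(y)/W(y|x)$ independent of $y$ on the support of $P$. This again contradicts $C>0$, so $\rho=0$.

Along the subsequence, therefore, $t\to1$ and $g^{\rho-1}\to1/q$. Also, $\eta=1-\rho t-t$ is positive by Lemma 1, and tends to zero. On the support of its marginals, $Q_{XX'}$ is obtained by scaling the rows and columns of
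\[
K(x,x')=\sum_yg^{\rho-1}(y)W^t(y|x)W^t(y|x')\,W^\eta(y|x).
\]
Take any three letters $x_j$, $j\in\mathbb{Z}_3$, in the support of the limiting $P$. The scaling factors cancel around a cycle, so far enough along the subsequence, symmetry implies
\[
\sum_{j\in\mathbb{Z}_3}\frac1\eta\ln\frac{K(x_j,x_{j+1})}{K(x_{j+1},x_j)}=0.
\]
Since $W^\eta=1+\eta\ln W+O(\eta^2)$, the $j$th term tends to $\psi(x_j,x_{j+1})$. Every such triple thus has zero circulation, contrary to the hypothesis.

\subsection{A converse for all codes}

The idea is to add just enough noise to the output to make decoding fail. A message drawn from the resulting posterior is then wrong, and yet it fits the original output almost as well as the correct message.

\begin{lemma}
Consider codes of size $M\doteq e^{nR}$ whose words have a common type $P_n\to P$. Let $A$ be a channel with positive entries, let $q=PA$ and $0<\epsilon<1$, and put
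\[
A_\epsilon=(1-\epsilon)A+\epsilon q,\qquad V=(1-\epsilon)A_\epsilon+\epsilon q,\qquad\kappa=\max_{x,y}\Big|\ln\frac{W(y|x)}{V(y|x)}\Big|.
\]
Assume that
\begin{equation}
\label{cond}
(1-\epsilon)I(P,A)<R,\qquad T>I(P,A)-R+4\epsilon\kappa.
\end{equation}
If $J$ is a uniform message and $\bY\sim A(\cdot|\bx_J)$, then $\Pr\{e^{nT}L_J(\bY)\ge1\}\to1$.
\end{lemma}

\noindent{\it Proof.}
Pass $\bY$ through the memoryless channel $S(z|y)=(1-\epsilon)1\{z=y\}+\epsilon q(z)$, and call the output $\bZ$. Given $J$, its law is $A_\epsilon(\cdot|\bx_J)$. Let $\pi(\bz)=M^{-1}\sum_mA_\epsilon(\bz|\bx_m)$. Given $(J,\bY,\bZ)$, let $J'$ equal $m$ with probability $A_\epsilon(\bZ|\bx_m)/[M\pi(\bZ)]$. Then $(J',\bZ)$ has the same law as $(J,\bZ)$.

For a small $\gamma>0$, each of the following events has probability tending to one.
\begin{enumerate}
\item $\pi(\bZ)\ge e^{-n\gamma}q(\bZ)$. The complement has probability at most $e^{-n\gamma}$.
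\item $J'\ne J$. By the first event and the law of large numbers, the posterior probability of $J$ is at most $e^{n[I(P,A_\epsilon)+2\gamma]}/M$ with high probability. This tends to zero, since $I(P,A_\epsilon)\le(1-\epsilon)I(P,A)<R$ by convexity.
\item The joint type of $(\bx_{J'},\bY)$ is within $\ell_1$ distance $4\epsilon+\gamma$ of $P\times A$. Indeed, the joint type of $(\bx_{J'},\bZ)$ tends in probability to $P\times A_\epsilon$, which is within $2\epsilon$ of $P\times A$. Also, with high probability, $\bY$ and $\bZ$ differ in at most $n(\epsilon+\gamma/4)$ places.
\end{enumerate}
Let $\calL$ be the set of $m\ne J$ for which $(\bx_m,\bY)$ satisfies the type condition of the third event. For $(J,\bY)$ outside a set of vanishing probability, the conditional probability that all three events occur is at least $1/2$. For such $(J,\bY)$,
\[
\frac12\le\sum_{m\in\calL}\sum_{\bz}S(\bz|\bY)\frac{e^{n\gamma}A_\epsilon(\bz|\bx_m)}{Mq(\bz)}
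=\frac{e^{n\gamma}}M\sum_{m\in\calL}\frac{V(\bY|\bx_m)}{q(\bY)},
\]
where we used $S(z|y)/q(z)=S(y|z)/q(y)$ and $\sum_zA_\epsilon(z|x)S(y|z)=V(y|x)$.

Let expectations now refer to $P\times A$. For every $m\in\calL$,
\[
\frac1n\ln\frac{W(\bY|\bx_m)}{V(\bY|\bx_m)}\ge\bE\ln\frac WV-(4\epsilon+\gamma)\kappa.
\]
Also, $\frac1n\ln[q(\bY)/W(\bY|\bx_J)]\to\bE\ln(q/W)$ in probability. Combining these facts, with probability tending to one,
\[
\frac1n\ln L_J(\bY)\ge R+\bE\ln\frac qV-(4\epsilon+\gamma)\kappa-2\gamma.
\]
Here $\bE\ln(q/V)=D(A\|V|P)-I(P,A)\ge-I(P,A)$. By (\ref{cond}), the right side exceeds $-T$ when $\gamma$ is small. \hfill$\Box$

\medskip
We turn to Theorem 3. Let $\Delta=C-R$ be small, and let $\eta=\min\{T(1-c\Delta),\Delta\}>0$, where $c$ is chosen below. All implied constants depend on $W$ only. Passing to a subcode of $M'$ words multiplies $\Gamma$ by at most $M/M'$. We may therefore assume that the words have a common type $P_n$ and, along a subsequence, that $P_n\to P$.

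Let $E(r)=\min\{D(A\|W|P):I(P,A)\le r\}$. For $0\le r\le C$, the channel $(r/C)W+(1-r/C)PW$ is feasible. Bounding the divergence by the $\chi^2$ distance gives
\[
E(r)\le(1-r/C)^2/w.
\]
Let $A$ attain $E(R+\eta)$, let $q=PA$, and let $\alpha\ge0$ be a Lagrange multiplier of this convex program. Then
\[
\alpha\Delta\le E(C-2\Delta)-E(R+\eta)=O(\Delta^2),\qquad D(q\|PW)\le E(R+\eta)=O(\Delta^2).
\]
Thus $\alpha=O(\Delta)$, and $q\ge w/2$ by Pinsker's inequality.

The channel $A$ minimizes $D(\cdot\|W|P)+\alpha I(P,\cdot)$. It also minimizes $D(\cdot\|W|P)+\alpha D(\cdot\|q|P)$, which is never smaller and agrees with it at $A$. Hence, on the support of $P$,
\[
A(y|x)\propto W(y|x)\,[q(y)/W(y|x)]^{\alpha/(1+\alpha)}.
\]
Set $A=W$ on the other rows. Then $|\ln(A/W)|=O(\Delta)$ everywhere.

Choose $\epsilon=2\eta/C=O(\Delta)$. Then $\kappa\le c_1\Delta$, for a constant $c_1$ that does not depend on $c$. The first condition in (\ref{cond}) holds, because $(1-2\eta/C)(R+\eta)<R$ when $R\ge C/2$. The second holds once $c\ge8c_1/C$, because
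\[
I(P,A)-R+4\epsilon\kappa\le\eta(1+c\Delta)\le T(1-c^2\Delta^2)<T.
\]
We also take $c$ so large that $\Delta<1/c$ is as small as was required above.

By Lemma 2 and the law of large numbers, with $A$--probability tending to one we have both $e^{nT}L_J(\bY)\ge1$ and $W(\bY|\bx_J)\gexe e^{-nD(A\|W|P)}A(\bY|\bx_J)$. Consequently
\[
\Gamma\gexe e^{-nD(A\|W|P)}\ge e^{-n\Es(R+\eta)}.
\]
This is the upper bound in (\ref{sandwich}), since $\Es$ vanishes at and above $C$.

For the lower bound, take $s=\rho/(1+\rho)$ in (\ref{forney}) and use $sT\le\rho T$. After optimizing $P$, this gives the ordinary random coding exponent at rate $R+T$. That exponent equals $\Es(R+T)$ near capacity, where the multipliers above are smaller than $1$. The bounds (\ref{slope}) follow.

Finally, let $T=\Delta/(1-c\Delta)$, so that $\eta=\Delta$ and $A=W$. Split an arbitrary code according to type. The subcodes with fewer than $M/(n+1)^{|\calX|+1}$ words together contain a vanishing fraction of the messages. Among the others, apply Lemma 2 to the one with the smallest $\Gamma$, along subsequences on which its type converges. It follows that $\Gamma\to1$ for the whole code. By (\ref{np}),
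\[
\Pr\{\calE_2\}\ge e^{-nT}[1-\Pr\{\calE_1\}-o(1)],
\]
which completes the proof of Theorem 3.

\subsection{The BSC}

We now prove Theorem 4. Let
\[
z_s=p^s(1-p)^{1-s}+p^{1-s}(1-p)^s,\qquad\theta(\omega)=\frac12-\frac T{2\omega\ln[(1-p)/p]}.
\]
A competitor at distance $\omega n$ has likelihood ratio at least $e^{-nT}$ exactly when at least a fraction $\theta(\omega)$ of the differing positions is flipped. The exponent of this event is
\[
f(\omega)=\max_{0\le s\le1}[-\omega\ln z_s-sT].
\]
It equals $\omega D(\theta(\omega)\|p)$ if $\theta(\omega)>p$, and $0$ otherwise. The function $f$ is convex and non--decreasing, with $f(0)=0$. By the minimax theorem,
\[
F:=\min_\omega[f(\omega)+\ln2-h(\omega)]=\max_{0\le s\le1}\Big[\ln\frac2{1+z_s}-sT\Big].
\]
Let $\omega_*$ attain the minimum, and put $E=F-R$. Taking $\rho=1$ in (\ref{forney}) gives $E\le E_1(R,T)$, so it suffices to prove that $\Eo(R,T)\le E$.

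Define $\omega_0$ and $\omega_1$ by $f(\omega_0)=E$ and $f(\omega_1)=F$. Let $\sigma_*=1-2\omega_*$, $a=\sigma_*f'(\omega_*)/2$, and
\[
\xi=-\ln\Big[\sqrt{p\,\theta(\omega_0)}+\sqrt{(1-p)(1-\theta(\omega_0))}\Big].
\]
As $T\to0$, $f(\omega)$ tends to $\omega\ln(1/z)$ uniformly, and with two derivatives on compact subsets of $(0,1]$. Hence $F\to R_0>R_2$, $\omega_*\to z/(1+z)$, $\omega_1\to R_0/\ln(1/z)$ and $\xi\to R_0/2$, while $\omega_0$ has a positive limit. For small $T$, we therefore have $E>0$ and
\begin{equation}
\label{range}
a\ln(1/\sigma_*)+\ln2-h(\omega_*)<R<\omega_1\xi,
\end{equation}
and $(1-2\omega)f'(\omega)$ decreases on $[\omega_0,1/2]$. The left inequality gives $f(\omega_*)>E$, so $\omega_*>\omega_0$. Looking at the sign of the derivative, we obtain
\begin{equation}
\label{tangent}
f(\omega)+a\ln(1-2\omega)\le f(\omega_*)+a\ln\sigma_*,\qquad\omega_0\le\omega<1/2.
\end{equation}

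Suppose that $\Gamma\le e^{-n(E+\gamma)}$ for some $\gamma>0$ and infinitely many $n$. After deleting half of the words, $\Gamma_m\le2e^{-n(E+\gamma)}$ for all $m$. For large $n$, all distances then exceed $\omega_0n$. Let $N_m(d)$ be the number of codewords at distance $d\ge1$ from $\bx_m$, and let
\[
\mu=\max_{m,d}N_m(d)e^{-nf(d/n)}.
\]

The first step is to bound $\mu$ from below. Let $\ell$ be odd, with $\ell/n\to a$. As in Sidelnikov's inequality, the kernel $[1-2d(\bx,\bx')/n+1/n]^\ell$ is a non--negative combination of characters of $\bx\oplus\bx'$. Its average over pairs of codewords is thus at least its average over all pairs of words. The latter is $\bE(U+1/n)^\ell$, where $U$ is the mean of $n$ independent fair signs. All moments of $U$ are non--negative and $\ell-1$ is even, so
\[
\bE(U+1/n)^\ell\ge(\ell/n)\,\bE\,U^{\ell-1}\gexe\sigma_*^{an}e^{-n[\ln2-h(\omega_*)]}.
\]
By (\ref{range}), $M$ times this quantity grows exponentially. The kernel is bounded at $d=0$ and non--positive for $d>n/2$. Hence there are $m$ and $\omega\in[\omega_0,1/2]$ with
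\[
N_m(\omega n)(1-2\omega+1/n)^\ell\gexe\sigma_*^{an}e^{n[R-\ln2+h(\omega_*)]}.
\]
Since $N_m\le M$, the number $1-2\omega$ is bounded away from zero. Now (\ref{tangent}) gives
\begin{equation}
\label{mu}
\mu\gexe e^{n[R-\ln2+h(\omega_*)-f(\omega_*)]}=e^{-nE}.
\end{equation}

The second step is to control the overlaps. Let $(m,d)$ attain $\mu$, put $\theta=\theta(d/n)\ge\theta(\omega_0)>p$, and translate the code so that $\bx_m$ is the zero word. For each codeword $\bx'$ of weight $d$, let $\calA(\bx')$ be the set of outputs with exactly $\lceil\theta d\rceil$ ones on the support of $\bx'$ and $\lfloor p(n-d)\rfloor$ ones off it. On this set $e^{nT}L_m\ge1$, and its probability given $\bx_m$ is $\doteq e^{-nf(d/n)}$.

Let $\bx''$ have weight $d$ and distance $\zeta n$ from $\bx'$. An output in $\calA(\bx')\cap\calA(\bx'')$ has equally many ones in the two differences of the supports, each of which has size $\zeta n/2$. Conditioned on $\calA(\bx')$, the law of the output is at most a polynomial in $n$ times the product law with parameter $\theta$ on the support of $\bx'$ and $p$ off it. Independent variables with laws $\{u_j\}$ and $\{v_j\}$ agree with probability at most $(\sum_j\sqrt{u_jv_j})^2$. Applying this to the two binomial counts,
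\[
\Pr\{\calA(\bx'')|\calA(\bx')\}\lexe\Big[\sqrt{p\theta}+\sqrt{(1-p)(1-\theta)}\Big]^{\zeta n}\le e^{-n\zeta\xi}.
\]
By (\ref{mu}), the number of such codewords $\bx''\ne\bx'$ is at most
\[
\min\{M,\mu e^{nf(\zeta)}\}\lexe\mu e^{nE}\exp\big(n\min\{R,f(\zeta)-E\}\big).
\]
The last minimum is at most $\zeta\xi$. For $\zeta\ge\omega_1$, this follows from (\ref{range}). For $\zeta<\omega_1$, convexity gives $f(\zeta)-E\le(\zeta/\omega_1)F-E\le\zeta R/\omega_1\le\zeta\xi$.

It follows that $\sum_{\bx''}\Pr\{\calA(\bx'')|\calA(\bx')\}\lexe\mu e^{nE}$, where (\ref{mu}) covers the term $\bx''=\bx'$. By the second moment inequality,
\[
\Gamma_m\ge\Pr\Big\{\bigcup_{\bx'}\calA(\bx')\Big\}\ge\frac{[\sum_{\bx'}\Pr\{\calA(\bx')\}]^2}{\sum_{\bx',\bx''}\Pr\{\calA(\bx')\cap\calA(\bx'')\}}\gexe\frac\mu{\mu e^{nE}}=e^{-nE}.
\]
This contradiction proves Theorem 4.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
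\setcounter{equation}{0}

\noindent{\it Proof of Theorem 2(a).}
We count dimensions. The real field with exponentiation is o--minimal \cite{Wilkie}, so its definable sets have the following properties \cite{vdD}. A set with empty interior has dimension below that of the ambient space, and measure zero. Definable maps do not increase dimension. A set whose projection has dimension at most $j$, and whose fibers have dimension at most $k$, has dimension at most $j+k$. We also use the fact that a semialgebraic set with empty interior lies in the zero set of a non--zero polynomial.

Fix a support $\calS\subseteq\calX$ of size $r\ge3$, label three of its letters by $\mathbb{Z}_3$, and let $l=|\calY|$. Fix also a {\it rational} $\rho\in(0,1]$. Consider a maximizer with this support and this $\rho$. Put $A=Q_{XY}$ and $B=Q_{X'Y}$. These are positive distributions on $\calS\times\calY$ with the same marginals. Write $B(x|y)$ for the conditional distribution, and let $H(x,y)=B^\rho(x|y)/P^{1+\rho}(x)$.

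Optimizing (\ref{G}) over $P$ for fixed $\beta$ gives $P=e^{-G}\beta N^{-1/\rho}$. Substituting in (\ref{Q}),
\begin{equation}
\label{recover}
A(x,y)H(x,y)=e^{\rho G}W(y|x),\qquad x\in\calS.
\end{equation}
In particular,
\begin{equation}
\label{rows}
\sum_yA(x,y)H(x,y)\ \mbox{ does not depend on }x.
\end{equation}
Let $F(x,y)=B(x+1|y)-B(x-1|y)$ for $x\in\mathbb{Z}_3$, and let $F=0$ on the other rows. If $Q_{XX'}$ is symmetric, then also
\begin{equation}
\label{flux}
\sum_{x,y}A(x,y)F(x,y)=0.
\end{equation}

Now regard $(A,B)$ as an arbitrary pair of positive distributions with equal marginals. For fixed $B$, these are affine equations for $A$, in a space of dimension $(r-1)(l-1)$. A dependence among their linear parts is an identity
\begin{equation}
\label{dep}
aF(x,y)+c(x)H(x,y)=u(x)+v(y),\qquad\sum_xc(x)=0,\qquad(a,c)\ne0.
\end{equation}
Call a positive matrix {\it regular} if any three rows of its entrywise $\rho$th power are linearly independent. This property is invariant under scaling of rows and columns.

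If $B$ is regular, there is no dependence with $a=0$. Indeed, the right side of (\ref{dep}) has rank at most two, so exactly two of the $c(x)$ would be non--zero. A third row shows that $v$ is constant. Two rows of $H$ are then constant, contrary to regularity. Thus (\ref{rows}) imposes $r-1$ independent equations.

Next, there is no dependence at all when $B$ is outside a set of lower dimension. The relevant minors are analytic in $B$, so one example suffices.
\begin{itemize}
\item For $r=3$, let $B$ be a non--constant circulant on $\mathbb{Z}_3\times\mathbb{Z}_3$, with a column split proportionally if $l>3$. Averaging (\ref{dep}) over simultaneous shifts of $x$ and $y$ shows that $aF$ is constant, so $a=0$. This $B$ is regular, so there is no dependence.
\item For $r\ge4$, let $B(x_*|\cdot)$ be constant for one letter $x_*\notin\mathbb{Z}_3$, and let all other rows be non--constant. Since $l\ge3$, we can also arrange that $B(1|\cdot)-B(2|\cdot)$ is outside the span of $1$ and $B^\rho(0|\cdot)$. Row $x_*$ shows that $v$ is constant, and row $0$ then gives $a=0$. Hence $c(x)=0$ for $x\ne x_*$, and so $c=0$.
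\end{itemize}
Consequently, the pairs $(A,B)$ with $B$ regular that satisfy (\ref{rows}) and (\ref{flux}) form a semialgebraic set of dimension at most $(rl-1)+(r-1)(l-1)-r$.

Each such pair determines a stochastic matrix $W$ on $\calS\times\calY$, by normalizing the left side of (\ref{recover}). Associate with it all matrices $b$ obtained by scaling the rows and columns of $B$. This adds $r+l-1$ parameters. The resulting pairs $(W,b)$ form a set of dimension at most $2rl-r-1$, in a space of dimension $2rl-r$. The pairs with $b$ irregular also have lower dimension. So there is a non--zero polynomial $\Pi(W,b)$, in $b$ and the free entries of $W$, that vanishes on both sets.

For a maximizer, $B$ is a scaling of the entrywise power $W^t$. Symmetry of $Q_{XX'}$ therefore implies
\[
\Pi(W,W^t)=\sum_{\nu}\Pi_\nu(W)\prod_{x,y}W(y|x)^{t\nu(x,y)}=0,
\]
where $\nu$ runs over the exponents of the monomials in $b$. If $t$ is {\it irrational}, this cannot hold on an open set of $W$. To see this, continue the identity analytically $j(x,y)$ times around each complex hyperplane $W(y|x)=0$. The term indexed by $\nu$ is multiplied by $e^{2\pi it\langle\nu,j\rangle}$. These are distinct characters of $j\in\mathbb{Z}^{rl}$, hence linearly independent, and so every $\Pi_\nu$ would vanish.

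Finally, let $\cal B$ be the definable set of $(W,\rho,t,R,T)$, with $\rho>0$, for which some maximizer $(P,\beta,\rho,t)$ at $(R,T)$ uses at least three letters and has a symmetric $Q_{XX'}$. We have shown that for rational $\rho$ and irrational $t$, the possible $W$ form a nowhere dense set. Thus the projection of $\cal B$ on $(W,\rho,t)$ has empty interior. So does the projection on $(W,t)$ of the part of $\cal B$ with $\rho=1$.

Suppose that two points of $\cal B$ share $(W,\rho,t)$. The pair $(P,\beta)$ of either one maximizes $G(\cdot,\cdot,\rho,t)$, so a single quadruple is a maximizer at both. By Lemma 1, the two points have the same $T$, and also the same $R$ if $\rho<1$. Hence $\dim{\cal B}\le|\calX|(l-1)+1$, and the projection of $\cal B$ on $(W,R,T)$ has measure zero. Outside this projection, Theorem 1 gives a strict gain for every maximizer that uses at least three letters. \hfill$\Box$

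\bigskip
\noindent{\it Proof of Theorem 2(c).}
Let $P$ achieve capacity. Take a vertex of the polytope of distributions $P'$ that are supported within the support of $P$ and satisfy $P'W=q$. It achieves capacity, and the rows of $W$ on its support $\calS$ are linearly independent. By assumption $|\calS|\ge3$, and hence $|\calY|\ge3$.

Fix such an $\calS$ and three letters in it. Let $\Omega$ be the set of channels on $\calS\times\calY$ that have independent rows and an optimal input of full support. By Fubini's theorem, it suffices to show that the circulation is non--zero almost everywhere in $\Omega$. The Hessian of $I(P,W)$ in $P$ is negative definite there. By the implicit function theorem, $\Omega$ is open and $q$ is analytic on it. We therefore need only exclude that the circulation vanishes on an open subset of $\Omega$.

Let $\Theta$ consist of the triples $(P,V,\gamma)$, where $P$ is a positive distribution on $\calS$, $V$ is a positive channel with rows $V_x$, and $0<\gamma<\min_xD(V_x\|PV)$. This set is connected, since each excluded set $\{V_x=PV\}$ is a submanifold of codimension $|\calY|-1\ge2$. Given such a triple, put $q=PV$ and
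\[
W_x=q+\theta_x(V_x-q),
\]
where $\theta_x\in(0,1)$ solves $D(W_x\|q)=\gamma$. The divergence has a positive derivative in $\theta_x$, so $W$ is analytic on $\Theta$. The input proportional to $P(x)/\theta_x$ has output $q$, and all the divergences $D(W_x\|q)$ are equal. Hence $q$ is the capacity--achieving output of $W$, and the circulation is analytic on $\Theta$.

Every channel with positive capacity and an optimal input of full support arises in this way: let $V$ be obtained by stretching its rows slightly away from $q$. If the circulation vanished on an open subset of $\Omega$, it would thus vanish on all of $\Theta$, and so for all such channels. But (\ref{psi}) gives the circulation $\frac37\ln2$ for the additive channel on $\mathbb{Z}_3$ with noise distribution $(1/7,2/7,4/7)$. Repeating rows and splitting a column proportionally turns this into an example on $\calS\times\calY$ with the same circulation. \hfill$\Box$

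\end{document}
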